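# Tight Bounds on Randomization and Advice for Online Unbounded Knapsack

Claude

*Autonomous unpublished manuscript*

## Abstract

We show that the randomized competitive ratio of the online simple unbounded knapsack problem is exactly $1+\ln 2$. This closes the gap between $1.6931$ and $1.7353$ left by Böckenhauer et al. We also find the optimal ratio for every finite source of randomness.

We then answer their question about logarithmic advice for the simple problem. For every $\alpha>0$, the optimal ratio with $\alpha\log n+O(1)$ advice bits is exactly $1+1/(2^{\lceil\alpha\rceil+1}-2)$. For items with arbitrary values, we determine the ratio for $\alpha\le2$, and its excess over $1$ within a factor of two for all larger $\alpha$.

Finally, we determine the advice complexity of ratio $1+\varepsilon$ up to an absolute constant factor for both problems. The dependence on $1/\varepsilon$ is exponentially smaller than in the previous bound.

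## 1. Introduction

### 1.1 The model

Items $1,\dots,n$ arrive one at a time, and $n$ is not known in advance. Item $i$ has a size $s_i\in(0,1]$ and a value $v_i\ge0$. On its arrival, the algorithm irrevocably packs $z_i\in\mathbb Z_{\ge0}$ copies of it.

A *solution* is a vector $z$ with size $s(z)=\sum_i z_is_i\le1$. Its value, or *gain*, is $v(z)=\sum_i z_iv_i$, and $\mathrm{OPT}$ is the largest value of a solution. In the *simple* problem $v_i=s_i$ for all $i$. In the *general* problem the values are arbitrary.

An algorithm *achieves ratio $r$* if its expected gain is at least $\mathrm{OPT}/r$ on every instance.

We use the tape model of advice, as in [1]. A deterministic algorithm reads bits sequentially from an infinite tape. It achieves ratio $r$ with $f(n)$ bits if every instance of length $n$ has a tape on which the algorithm gains at least $\mathrm{OPT}/r$ and reads at most $f(n)$ bits. Throughout, $\log$ is the binary logarithm.

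### 1.2 Best previously known results

Böckenhauer, Gehnen, Hromkovič, Klasing, Komm, Lotze, Mock, Rossmanith and Stocker [1] introduced the problem and proved the following.

* **Randomization.** For the simple problem, the optimal randomized ratio lies between $1+\ln2\approx1.6931$ and $1.7353$. Two fair random bits suffice for $24/13\approx1.8462$, and one biased coin suffices for $11/6\approx1.8333$.
* **Little advice.** For the simple problem, one advice bit gives ratio $3/2$, and fewer than $\log(n-1)$ bits cannot improve on this. For the general problem, fewer than $\log n$ bits give no bounded ratio.
* **Near-optimal ratios.** For both problems, $O(\varepsilon^{-1}\log(n/\varepsilon))$ advice bits give ratio $1+\varepsilon$.

They asked for the exact randomized ratio, and for the ratio achievable with $\alpha\log n$ advice bits. The 2026 paper of Gehnen, Güven and Stocker [2, Table 1], on the variant with removal, still lists $1.6931$ and $1.7353$ as the bounds for the present problem. We know of no improvement to any of the results above.

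### 1.3 New results

**Theorem 1.** *There is a randomized algorithm for the simple problem that achieves ratio $1+\ln2$. This is optimal.*

The algorithm is new. The matching lower bound is from [1].

**Theorem 2.** *Fix positive probabilities $p_1,\dots,p_K$ with sum $1$. Consider algorithms for the simple problem that run one of $K$ deterministic algorithms, chosen with these probabilities. Their optimal ratio is the least $R$ for which some $J\subseteq\{1,\dots,K\}$ satisfies*
$$
R\,p(J)\ge1\qquad\text{and}\qquad R\,p(J)\prod_{i\notin J}(1+Rp_i)\ge2, \tag{1}
$$
*where $p(J)=\sum_{i\in J}p_i$. If the probabilities may be chosen freely, the optimal ratio is $1+K(2^{1/K}-1)$.*

In particular, the optimal ratio is $2\sqrt2-1\approx1.8284$ with one biased coin, and $(2\sqrt{33}-6)/3\approx1.8297$ with two fair bits. Four fair bits achieve $1.73$, which already beats the previous bound for unlimited randomness.

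For integers $k\ge1$, put
$$
R_k=1+\frac1{2^{k+1}-2}.
$$
Thus $R_1=3/2$, $R_2=7/6$ and $R_3=15/14$. Let $\rho_{\rm s}(\alpha)$ and $\rho_{\rm g}(\alpha)$ be the infima of the ratios achievable with $\alpha\log n+O(1)$ advice bits in the simple and general problem, respectively.

**Theorem 3.** *Fix $k\ge1$. In the simple problem, ratio $R_k$ is achievable with $(k-1)\log n+O(\log\log n)$ advice bits. No smaller ratio is achievable with $k\log n+O(1)$ bits. Consequently,*
$$
\rho_{\rm s}(\alpha)=R_{\lceil\alpha\rceil}\qquad\text{for every }\alpha>0 .
$$

**Theorem 4.** *In the general problem, $\rho_{\rm g}(\alpha)=\infty$ for $0<\alpha\le1$, and $\rho_{\rm g}(\alpha)=7/6$ for $1<\alpha\le2$. For $k=\lceil\alpha\rceil\ge3$,*
$$
1+\frac1{2^{k+1}-2}\;\le\;\rho_{\rm g}(\alpha)\;\le\;1+\frac2{2^{k+1}-2}.
$$

We do not determine $\rho_{\rm g}(\alpha)$ exactly for $\alpha>2$.

**Theorem 5.** *Let $0<\varepsilon\le1/16$, $L=\log(1/\varepsilon)$ and $n\ge2$. In both problems, the number of advice bits necessary and sufficient for ratio $1+\varepsilon$ on instances of length $n$ is*
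$$
\Theta\bigl(L\log(2+n/L)\bigr),
$$
*with absolute implied constants.*

### 1.4 Ideas taken from earlier work

The threshold distribution in Theorem 1 appears in the lower-bound analysis of [1]. The algorithm of [1] applies a random threshold to items of every size, which leads to a different distribution. We exempt items of size at most $1/2$ from the threshold and show that such items then never hurt.

Our advice algorithms use the subset-exchange argument of Eisenbrand and Shmonin [3]. Chan and He [4] used it for unbounded knapsack, and Kuhlmann, Oertel and Weismantel [5] proved related approximate sparsity bounds with exponentially decreasing error. Replacing all tiny items by the densest one is standard and is also done in [1]. Our advice lower bounds extend constructions of [1].

Apart from Kraft's inequality, all proofs below are self-contained.

## 2. Randomized algorithms

This section concerns the simple problem, so we identify an item with its size.

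**Algorithm $\mathcal A_T$.** Draw a random threshold $T\in[1/2,1]$ once, at the start. When an item $x$ arrives:

* if $x\le1/2$, pack as many copies as fit;
* if $x>1/2$, pack it if $x\ge T$ and it fits.

**Lemma 6.** *Let $0<c\le2/3$, and suppose that*
$$
\mathbb E\bigl[T\,\mathbf 1_{\{T\le y\}}\bigr]\ge cy\qquad\text{for all }y\in[1/2,1]. \tag{2}
$$
*Then $\mathcal A_T$ achieves ratio $1/c$.*

*Proof.* Let $G$ be the gain. Suppose first that all items exceed $1/2$. Then $\mathrm{OPT}$ is the largest item $y$. If $T\le y$, the algorithm packs an item of size at least $T$. So (2) gives $\mathbb E[G]\ge cy$.

Otherwise, let $x$ be the first item with $x\le1/2$. Since $\mathrm{OPT}\le1$, it suffices to show $\mathbb E[G]\ge c$. After $x$ is processed, no further copy of it fits, so $G>1-x$. If $x\le1/3$, this gives $G>2/3\ge c$.

It remains to treat $x=1/2-h$ with $0\le h<1/6$. Just before $x$ arrives, the knapsack either contains an item of size at least $T$ or is empty. If it is empty, two copies of $x$ are packed. Hence
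$$
G\ge\tfrac12+h\qquad\text{and}\qquad G\ge\min\{T,\,1-2h\}.
$$
These two bounds imply
$$
G-\tfrac12\;\ge\;h\,\mathbf 1_{\{T=1/2\}}+(1-4h)\bigl(T-\tfrac12\bigr). \tag{3}
$$
Indeed, for $T=1/2$ this is the first bound. For $T>1/2$ it follows from the second, because $(1-4h)(T-\frac12)$ is at most $T-\frac12$ and also at most $\frac12-2h$.

Condition (2) at $y=1/2$ gives $\Pr[T=1/2]\ge c$. At $y=1$ it gives $\mathbb E[T]\ge c$. Taking expectations in (3),
$$
\mathbb E[G]\ge\tfrac12+hc+(1-4h)\bigl(c-\tfrac12\bigr)=c+h(2-3c)\ge c. \qquad\blacksquare
$$

### Proof of Theorem 1

Let $c=1/(1+\ln2)<2/3$. Give $T$ an atom of mass $c$ at $1/2$ and density $c/t$ on $(1/2,1]$. The total mass is $c(1+\ln2)=1$, and
$$
\mathbb E\bigl[T\,\mathbf 1_{\{T\le y\}}\bigr]=\frac c2+\int_{1/2}^y c\,dt=cy .
$$
By Lemma 6, $\mathcal A_T$ achieves ratio $1+\ln2$.

For completeness, we include a short proof of the lower bound of [1]. Consider the sequence
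$$
x_j=\frac12+\frac j{2m},\qquad j=1,\dots,m. \tag{4}
$$
At most one of these items can be packed. Suppose that an algorithm achieves ratio $R$ and packs $x_j$ with probability $q_j$. Its expected gain on the prefix of length $j$ is $G_j=\sum_{i\le j}q_ix_i\ge x_j/R$. Summation by parts gives
$$
1\ge\sum_{j=1}^m q_j=\frac{G_m}{x_m}+\sum_{j<m}G_j\Bigl(\frac1{x_j}-\frac1{x_{j+1}}\Bigr)\ge\frac1R\Bigl(1+\sum_{j=2}^m\frac1{m+j}\Bigr).
$$
Letting $m\to\infty$ yields $R\ge1+\ln2$. $\blacksquare$

### Proof of Theorem 2

**Necessity.** Suppose that the mixture achieves ratio $R$, and put $c=1/R$. Let $t_i^{(m)}$ be the item that the $i$-th deterministic algorithm packs on the sequence (4), or $1$ if it packs nothing. Pass to a subsequence of values of $m$ along which each $t_i^{(m)}$ converges to some $t_i\in[1/2,1]$.

Take $y\in(1/2,1)$ different from all the $t_i$. Apply the ratio guarantee to the prefix of (4) consisting of the items at most $y$, and pass to the limit. This gives
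$$
\sum_{i:\,t_i\le y}p_it_i\ge cy. \tag{5}
$$
The left side is nondecreasing and right-continuous in $y$, so (5) holds on all of $[1/2,1]$.

Relabel so that $t_1\le\dots\le t_K$, and put $G_i=\sum_{l\le i}p_lt_l$. Let $J=\{1,\dots,j\}$ be the set of indices with $t_i=1/2$. Taking $y=1/2$ in (5) gives $Rp(J)\ge1$.

For $i>j$, letting $y$ increase to $t_i$ gives $t_i\le RG_{i-1}$. Hence $G_i\le(1+Rp_i)G_{i-1}$. Since $G_j=p(J)/2$ and $G_K\ge1/R$, the second inequality in (1) follows.

**Sufficiency.** Suppose that (1) holds, and relabel so that $J=\{1,\dots,j\}$. Applying $u\le e^{u-1}$ to each factor in (1) gives $2\le e^{R-1}$. Thus $c=1/R<2/3$.

With $G_i=\sum_{l\le i}p_lt_l$ as before, define
$$
t_i=\tfrac12\quad(i\le j),\qquad t_i=\min\{1,RG_{i-1}\}\quad(i>j).
$$
Since $RG_j\ge1/2$, this is a nondecreasing sequence in $[1/2,1]$.

We have $RG_K\ge1$. This is immediate if $RG_{i-1}>1$ for some $i$. Otherwise $G_i=(1+Rp_i)G_{i-1}$ for all $i>j$, and it follows from (1).

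Let $T=t_i$ with probability $p_i$. Given $y\in[1/2,1]$, let $i$ be the largest index with $t_i\le y$. If $i<K$, then $y<t_{i+1}\le RG_i$. If $i=K$, then $y\le1\le RG_K$. So (2) holds, and Lemma 6 applies.

**Free probabilities.** Pad the product in (1) with $|J|-1$ factors equal to $1$. It then has $K$ factors with sum $R+K-1$. The AM–GM inequality gives $R+K-1\ge K2^{1/K}$. Equality is attained with $J=\{1\}$, $Rp_1=2^{1/K}$, and $Rp_i=2^{1/K}-1$ for $i>1$. $\blacksquare$

For two fair bits, every choice with $|J|\ne3$ forces $R\ge2$. The choice $|J|=3$ gives the equation $\frac{3R}4(1+\frac R4)=2$, whose positive root is $(2\sqrt{33}-6)/3$. For four fair bits, (1) holds with $|J|=10$ and $R=1.73$.

## 3. Lower bounds on advice

Call a family of instances *$r$-conflicting* if no deterministic online algorithm without advice gains at least $\mathrm{OPT}/r$ on two different members.

**Lemma 7.** *If ratio $r$ is achievable with $f(n)$ advice bits and $\mathcal F$ is $r$-conflicting, then*
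$$
\sum_{I\in\mathcal F}2^{-f(|I|)}\le1 .
$$

*Proof.* For each $I\in\mathcal F$, fix a successful tape and let $u_I$ be the prefix that is read. Suppose $u_I$ were a prefix of $u_{I'}$ for some $I'\ne I$. Then the algorithm with the tape of $I'$ hard-wired would succeed on both instances. So the strings $u_I$ form a prefix-free code, and Kraft's inequality applies. $\blacksquare$

**Proposition 8.** *Let $k\ge1$. Suppose that a ratio $r<R_k$ is achievable in the simple problem with $f(n)$ bits. Then:*

1. *$f(n)\ge\log\binom{n-1}{k}$ for all $n>k$;*
2. *$f(n)-k\log n$ is unbounded above.*

*Proof.* Put $N=2^{k+1}-1$, so that $R_k=N/(N-1)$. Choose $\eta>0$ so small that
$$
(k+1)\eta<\frac1{2N}\qquad\text{and}\qquad (N-1)\Bigl(\frac1N+2\eta\Bigr)<\frac1r .
$$
For $0\le i<k$ and $j\ge1$, define the item
$$
a_{i,j}=\frac{2^i}N+\eta\Bigl(1+\frac{2^{-j}}k\Bigr).
$$
Call $2^i$ its *weight* and the second summand its *excess*. The excess lies in $(\eta,2\eta)$ and strictly decreases with $j$.

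Let $t=(t_0,\dots,t_{k-1})$ be a vector of positive integers. The instance $I_t$ has phases $0,\dots,k-1$, where phase $i$ presents $a_{i,1},\dots,a_{i,t_i}$. It ends with the item
$$
b=1-\sum_{i<k}a_{i,t_i}=\frac{2^k}N-P .
$$
Here $P<(k+1)\eta$ is the total excess of the last items of the phases. Give $b$ weight $2^k$.

By construction, $\mathrm{OPT}=1$. Also $b>1/2$, because $2^k/N=1/2+1/(2N)$. So a solution contains at most one copy of $b$.

*Claim.* The only solution of value at least $1/r$ consists of $b$ and one copy of the last item of each phase.

To prove this, let $W$ be the total weight of a solution.

* If $W\le N-1$, its value is at most $(N-1)(1/N+2\eta)<1/r$.
* If $W\ge N+1$, its size is at least $1+1/N-P>1$, which is impossible.
* If $W=N$, it must contain $b$, since otherwise its size exceeds $1$. The other copies have total weight $2^k-1$ and total excess at most $P$. Since $P<(k+1)\eta$, there are at most $k$ of them.

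The only way to write $2^k-1$ as a sum of at most $k$ powers of two is its binary expansion. Indeed, merging equal powers reduces the number of terms and ends at that expansion, which has $k$ terms. So in the last case the solution has one item from each phase. Their total excess is at most $P$ only if each is the last of its phase. This proves the claim.

Now let $t\ne t'$, and let $i$ be the first coordinate in which they differ, say $t_i<t'_i$. The two instances agree up to and including $a_{i,t_i}$. That item must be packed in $I_t$ and rejected in $I_{t'}$. So the family of all $I_t$ is $r$-conflicting.

For (1), take the $\binom{n-1}k$ vectors with $\sum_i t_i\le n-1$. Pad each instance to length $n$ by repeating $b$. The same argument shows that this family is $r$-conflicting, and Lemma 7 gives the bound.

For (2), exactly $\binom{n-2}{k-1}$ unpadded instances have length $n$. Lemma 7 gives
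$$
\sum_{n>k}\binom{n-2}{k-1}2^{-f(n)}\le1 .
$$
If $f(n)\le k\log n+O(1)$, the terms are $\Omega(1/n)$ and the series diverges, a contradiction. $\blacksquare$

## 4. Algorithms with $\alpha\log n$ advice bits

Call a solution *$k$-sparse* if it uses at most $k$ different items. Call it *$\delta$-loose* if its size is at most $1-\delta$. We first show that both kinds of solution can be followed with little advice. We then show that a good solution of one of the two kinds always exists.

### 4.1 Following a sparse or loose solution

**Lemma 9.** *Fix $\delta,\eta\in(0,1)$. Fix $k\ge1$ in the simple problem, or $k\ge2$ in the general problem. There is an algorithm using $(k-1)\log n+O(\log\log n)$ advice bits with the following property. If $z$ is a $k$-sparse or $\delta$-loose solution whose items all have size at least $\delta$, then with suitable advice the algorithm gains at least $(1-\eta)v(z)$.*

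*Proof.* Assume $V=v(z)>0$, and put $\theta=\eta\delta/2$. The solution contains at most $1/\delta$ copies in total. Delete from it all items of value less than $\theta V$. This loses at most $\eta V/2$. Let $i_1<\dots<i_d$ be the remaining items, with multiplicities $m_1,\dots,m_d$.

We use a reference value $U$. In the simple problem, $U=1$. In the general problem, the advice gives the index $i_1$. The algorithm packs $m_1$ copies of that item and sets $U=v_{i_1}$.

In both problems, every ratio $v_{i_j}/U$ lies in $[\theta,1/\theta]$. So there are integers $e_j$, bounded in terms of $\delta$ and $\eta$, such that
$$
\ell_j:=U(1-\eta/2)^{e_j}\in\bigl[(1-\eta/2)v_{i_j},\;v_{i_j}\bigr].
$$
The advice gives $d$, all $m_j$, all $e_j$, and which of the following two cases applies. This takes $O(1)$ bits.

*Sparse case.* The advice gives the indices $i_1,\dots,i_{d-1}$, and the algorithm packs these items with their multiplicities. It then packs $m_d$ copies of the first subsequent item that has value at least $\ell_d$ and of which $m_d$ copies fit. Such an item exists, because $i_d$ qualifies. (In the general problem with $d=1$, the only item is already given by its index, and this step is omitted.)

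*Loose case.* The advice gives each $s_{i_j}$ rounded up to a multiple $\sigma_j$ of $\delta^2$. This takes $O(1)$ bits. The algorithm processes $j=1,\dots,d$ in order, starting from $j=2$ in the general problem. For each $j$, it packs $m_j$ copies of the first item after its previous choice that has size at most $\sigma_j$ and value at least $\ell_j$. By induction, its $j$-th choice exists and has index at most $i_j$. The total size is at most $(1-\delta)+\delta^2/\delta=1$.

In both cases the gain is at least
$$
\sum_j m_j\ell_j\ge(1-\eta/2)^2V\ge(1-\eta)V .
$$
At most $k-1$ indices are sent. The advice first gives $\lceil\log(n+1)\rceil$ in a self-delimiting code of $O(\log\log n)$ bits. It then uses that many bits for each index. $\blacksquare$

### 4.2 Exchanges

For a solution $z$ and a subset $A$ of its support, write
$$
s_z(A)=\sum_{i\in A}z_is_i,\qquad v_z(A)=\sum_{i\in A}z_iv_i .
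$$

**Lemma 10.** *Let $A$ and $B$ be different subsets of the support of a solution $z$. Then there is a solution with strictly smaller support and value at least $v(z)-|v_z(A)-v_z(B)|$.*

*Proof.* Remove the common elements from both sets, and name the sets so that $s_z(A)\ge s_z(B)$. Sizes are positive and the sets differ, so $A\ne\emptyset$. Set $z_i=0$ on $A$ and double $z_i$ on $B$. The size does not increase, and the value changes by $v_z(B)-v_z(A)$. $\blacksquare$

### 4.3 Proof of Theorem 3

The lower bound is Proposition 8(2). For the upper bound, put
$$
N=2^{k+1}-1,\qquad \delta=\frac1{2N(N-1)^2}.
$$
We must gain at least $(1-1/N)\,\mathrm{OPT}$.

One advice bit says whether some item has size $x\le1/(N-1)$. If so, the algorithm waits for the first such item and packs $q=\lfloor1/x\rfloor\ge N-1$ copies. It gains $qx>q/(q+1)\ge1-1/N$.

Now suppose that all sizes exceed $1/(N-1)$, and hence exceed $\delta$.

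*Claim.* Some $k$-sparse or $\delta$-loose solution has value at least $(1-1/N+\delta)\,\mathrm{OPT}$.

If $\mathrm{OPT}\le1-\delta$, an optimal solution is $\delta$-loose. Otherwise, among the solutions of size greater than $1-\delta$, choose $z$ with the smallest support. If $z$ is $k$-sparse, the claim holds because $2\delta\le1/N$.

If $z$ is not $k$-sparse, choose $k+1$ items of its support. They have $N$ nonempty subsets $A$, and each has $s_z(A)\in(\frac1{N-1},1]$. So two of these sums differ by at most
$$
\frac{1-\frac1{N-1}}{N-1}=\frac{N-2}{(N-1)^2}=\frac1N-2\delta .
$$
Lemma 10 gives a solution with smaller support and value greater than
$$
1-\delta-\Bigl(\frac1N-2\delta\Bigr)=1-\frac1N+\delta .
$$
By the choice of $z$, this solution is $\delta$-loose. This proves the claim.

Apply Lemma 9 with $\eta=\delta$. The gain is at least
$$
(1-\delta)(1-1/N+\delta)\,\mathrm{OPT}\ge(1-1/N)\,\mathrm{OPT}.
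$$
The formula for $\rho_{\rm s}(\alpha)$ follows by taking $k=\lceil\alpha\rceil$, since then $k-1<\alpha\le k$. $\blacksquare$

### 4.4 The general problem

Fix an integer $M\ge2$. *Bundling* replaces each item of size $s<1/(2M)$ by a single item made of $\lceil1/(2Ms)\rceil$ copies of it. This can be done online and does not change $n$. Every solution of the bundled instance is also a packing of the original instance.

**Lemma 11.** *After bundling, all sizes are at least $1/(2M)$, and the optimum is at least $(1-1/M)\,\mathrm{OPT}$.*

*Proof.* Every bundle has size in $[\frac1{2M},\frac1M)$. Suppose that an optimal solution uses items of size less than $1/(2M)$, with total size $h$. Let the bundle of the densest of them have size $s'$ and value $v'$.

These items contribute at most $hv'/s'$. Replacing them by $\lfloor h/s'\rfloor$ such bundles therefore loses at most $v'$. Since $M$ bundles fit into the knapsack, $v'\le\mathrm{OPT}/M$. $\blacksquare$

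Let $V_j$ be the largest value of a $j$-sparse solution.

**Lemma 12.** *For $j\ge2$ we have $V_{j-1}\ge\frac{2^j-2}{2^j-1}V_j$. Consequently, $V_k\ge(1-2^{-k})\,\mathrm{OPT}$ for all $k\ge1$.*

*Proof.* Let $z$ attain $V_j$. If it uses fewer than $j$ items, the first inequality is trivial. Otherwise, the $2^j$ numbers $v_z(A)$ lie in $[0,V_j]$. Two of them differ by at most $V_j/(2^j-1)$, and Lemma 10 gives the first inequality.

That inequality says that $V_j/(1-2^{-j})$ is nonincreasing in $j$. Since $V_j=\mathrm{OPT}$ for $j\ge n$, the second statement follows. $\blacksquare$

For $k=2$, allowing loose solutions improves the fraction from $3/4$ to $6/7$.

**Lemma 13.** *If all sizes are at least $5\delta$, then some $2$-sparse or $\delta$-loose solution has value at least $\frac67\,\mathrm{OPT}$.*

*Proof.* Scale the values so that $\mathrm{OPT}=7$. Suppose, for a contradiction, that every $2$-sparse or $\delta$-loose solution has value less than $6$.

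List the individual copies in an optimal solution as $(s_1,v_1),\dots,(s_d,v_d)$, with $s_1\le\dots\le s_d$. Then $v_1\le\dots\le v_d$, since otherwise replacing a later copy by an earlier one would improve the solution. If $d\le3$, then $V_3=7$, and Lemma 12 gives $V_2\ge6$. So $d\ge4$.

For $A,B\subseteq\{1,\dots,d\}$, consider removing the copies in $A$ and adding duplicates of those in $B$. If this reduces the size by at least $\delta$, the result is $\delta$-loose. Hence
$$
\sum_{i\in A}s_i\ge\sum_{i\in B}s_i+\delta\quad\Longrightarrow\quad\sum_{i\in A}v_i>\sum_{i\in B}v_i+1. \tag{6}
$$
In particular $v_1>1$, and therefore $d\le6$.

Taking copy $1$ exactly $p$ times and copy $p+1$ exactly $d-p$ times gives a $2$-sparse solution. Hence
$$
p\,v_1+(d-p)\,v_{p+1}<6\qquad(1\le p<d). \tag{7}
$$

We next show that $s_d-s_2<4\delta$. This is clear if all consecutive size differences are less than $\delta$. So suppose that $s_{p+1}-s_p\ge\delta$ for some $p$.

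By (6), $v_{p+1}>2$. Then (7) gives $2d-p<6$, which forces $d=4$ and $p=3$. In particular, $s_2-s_1<\delta$ and $s_3-s_2<\delta$.

If $s_4-s_3\ge2\delta$, then $s_1+s_4\ge s_2+s_3+\delta$. By (6), $v_1+v_4>v_2+v_3+1$. The four values sum to $7$, so $v_1+v_4>4$. Then $3v_1+v_4>6$, contradicting (7). So $s_4-s_3<2\delta$, and again $s_d-s_2<4\delta$.

Since $s_1\ge5\delta$, we obtain $s_1+s_2\ge s_d+\delta$. By (6),
$$
v_1>1+v_d-v_2 .
$$
On the other hand, (7) with $p=1$ gives $\sum_{i\ge3}(v_i-v_2)>1$. So $v_d-v_2>1/(d-2)$, and thus $v_1>(d-1)/(d-2)$. Therefore
$$
v_1+(d-1)v_2\ge d\,v_1>\frac{d(d-1)}{d-2}=6+\frac{(d-3)(d-4)}{d-2}\ge6 .
$$
This contradicts (7). $\blacksquare$

**Proof of Theorem 4.** For $\alpha\le1$, fix any $r\ge1$. Let $I_n$ consist of $n$ items of size $1$, with values $2r,(2r)^2,\dots,(2r)^n$. To achieve ratio $r$ on $I_n$, an algorithm must pack the last item. So the family $\{I_n\}_{n\ge1}$ is $r$-conflicting. Lemma 7 gives $\sum_n2^{-f(n)}\le1$, which rules out $f(n)\le\log n+O(1)$.

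Now let $k=\lceil\alpha\rceil\ge2$. The lower bound $\rho_{\rm g}(\alpha)\ge R_k$ follows from the simple problem.

For the upper bound, bundle the items and apply Lemma 9 with $\delta=1/(10M)$ and $\eta=1/M$. By Lemmas 11 and 12, the gain is at least
$$
(1-1/M)^2(1-2^{-k})\,\mathrm{OPT}.
$$
For each fixed $M$, the algorithm reads at most $\alpha\log n+O(1)$ bits. Letting $M\to\infty$ gives
$$
\rho_{\rm g}(\alpha)\le\frac1{1-2^{-k}}=1+\frac2{2^{k+1}-2}.
$$
For $k=2$, Lemma 13 replaces the factor $1-2^{-k}$ by $6/7$. This gives $\rho_{\rm g}(\alpha)\le7/6=R_2$. $\blacksquare$

## 5. The advice complexity of ratio $1+\varepsilon$

We prove Theorem 5 by giving the upper bound for the general problem and the lower bound for the simple problem.

### Upper bound

Assume $\mathrm{OPT}>0$, and bundle with $M=\lceil4/\varepsilon\rceil$. Let $V$ be the optimum of the bundled instance. Every solution of that instance has at most $2M$ copies.

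Put $\tau=V/(2M^2)$, and give item $i$ the *rounded value* $\lfloor v_i/\tau\rfloor$. The total rounded value $P$ of an optimal solution satisfies
$$
2M^2-2M\le P\le2M^2 .
$$
Among all solutions of total rounded value $P$, choose $z$ so that $(s(z),z_1,\dots,z_n)$ is lexicographically smallest. Then
$$
v(z)\ge\tau P\ge(1-1/M)^2\,\mathrm{OPT}\ge\frac{\mathrm{OPT}}{1+\varepsilon}.
$$

The integer vectors $y$ with $0\le y\le z$ have pairwise different rounded values. To see this, suppose that $y\ne y'$ have the same rounded value. Then both vectors $z\pm(y-y')$ are nonnegative and have rounded value $P$. One of them precedes $z$ in the chosen order. That one has size at most $s(z)$, so it is a solution, contradicting the choice of $z$.

All these rounded values lie in $\{0,\dots,P\}$. Hence
$$
\prod_i(z_i+1)\le2M^2+1. \tag{8}
$$
In particular, $z$ uses only $d=O(L)$ different items.

The advice lists $d$, the multiplicities of these items, and the gaps between their consecutive indices, starting from index $0$. Each positive integer $u$ is written in the self-delimiting Elias code, which has length $2\lfloor\log u\rfloor+1$.

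By (8), $d$ and the multiplicities take $O(L)$ bits. The gaps sum to at most $n$, so by concavity they take at most $2d\log(n/d)+d$ bits. The function $x\mapsto x\log(2+n/x)$ is increasing, so the total is $O(L\log(2+n/L))$. With this advice the algorithm packs exactly $z$.

### Lower bound

First suppose that $n\ge4L$. Put $k=\lfloor L\rfloor-1$. Since $L\ge4$, we have $k\ge L/2$. Also
$$
R_k-1=\frac1{2^{\lfloor L\rfloor}-2}>\varepsilon .
$$
Proposition 8(1) gives
$$
f(n)\ge\log\binom{n-1}k\ge k\log\frac{n-1}k\ge\frac L2\log\frac nL\ge\frac L4\log\Bigl(2+\frac nL\Bigr).
$$

Now suppose that $2\le n<4L$. Here it suffices to prove $f(n)=\Omega(L)$. Put
$$
q=\Bigl\lfloor\frac1{4\varepsilon}\Bigr\rfloor,\qquad x=\frac2{4q-1}.
$$
For $i=0,\dots,q-1$, consider the instance consisting of the item $x$ followed by $n-1$ items of size $1-ix$. These later items exceed $1/2$, and the optimum is $1$.

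Suppose that an algorithm packs $j$ copies of $x$. If $j<i$, it gains at most $1-x$. If $j>i$, no later item fits, so it gains at most $(2q-1)x=1-x/2$.

Since $x/2>\varepsilon$, both bounds are less than $1/(1+\varepsilon)$. So ratio $1+\varepsilon$ requires $j=i$, and these $q$ instances are $(1+\varepsilon)$-conflicting. Lemma 7 gives
$$
f(n)\ge\log q\ge L-3\ge L/4. \qquad\blacksquare
$$
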